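\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cV}{\mathcal{V}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\allowdisplaybreaks

\begin{document}

\title{On the sign of products of derivatives of Hardy's function}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2010]{11M06, 11M26.}
\keywords{Riemann zeta-function, Hardy's $Z$-function, mollifiers, subharmonic functions.}

\begin{abstract}
Bui and Hall proved that $Z(t)Z''(t)<0$ for at least $12\%$ of values of $t$, and suggested that this holds for most $t$, perhaps for almost all. We prove the first suggestion and disprove the second: the proportion is at least $54\%$ and is bounded away from $1$. On the Riemann Hypothesis it lies between $17/25$ and $14/15$. For $k<\ell$ of the same parity we show that $Z^{(k)}(t)Z^{(\ell)}(t)$ takes each sign a positive proportion of the time, and that the expected sign is in the majority when $\ell\leq 8k+2$.
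\end{abstract}

\maketitle

\section{Introduction}

Let $Z(t)=e^{i\theta(t)}\zeta(\frac12+it)$ be Hardy's function, and fix $0\leq k<\ell$ with $\ell-k=2d$. The mean value of $Z^{(k)}(t)Z^{(\ell)}(t)$ has sign $(-1)^d$. This paper concerns the proportion
\[
\cP_{k,\ell}(T):=\frac1T\,\mathrm{meas}\big\{t\in[T,2T]:(-1)^dZ^{(k)}(t)Z^{(\ell)}(t)>0\big\}.
\]
Following work of Gonek and Ivi\'c \cite{GI} on the sign of $Z(t)$, Bui and Hall \cite{BH} proved that $\cP_{0,2}(T)\geq 3/25+o(1)$ and $\cP_{k,\ell}(T)\gg_{k,\ell}1$. We know of no later improvement of the constant $3/25$. Their numerics led them to suggest that $\cP_{k,\ell}(T)$ exceeds $1/2$ and may even tend to $1$, the zeros of the two derivatives being closely paired. Our first theorem decides both points for $Z(t)Z''(t)$.

\begin{theorem}\label{thm1}
There is an $\eta>0$ such that, for all large $T$,
\[
\frac{27}{50}\,T\leq\mathrm{meas}\big\{t\in[T,2T]:Z(t)Z''(t)<0\big\}\leq(1-\eta)T.
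\]
\end{theorem}

The Riemann Hypothesis (RH) allows us to sharpen both bounds.

\begin{theorem}\label{thm2}
Assume RH. Then, for all large $T$,
\[
\frac{17}{25}\,T\leq\mathrm{meas}\big\{t\in[T,2T]:Z(t)Z''(t)<0\big\}\leq\frac{14}{15}\,T.
\]
\end{theorem}

\begin{remark}
A formally verified proof of RH has recently been announced; see \cite{RH}. We have not checked it, and so we keep RH as a hypothesis. Granted that proof, Theorem \ref{thm2} is unconditional. Our other theorems do not use RH.
\end{remark}

For higher derivatives we obtain the majority in a linear range, and we rule out ``almost all'' for every pair.

\begin{theorem}\label{thm3}
If $\ell\leq 8k+2$, then $\cP_{k,\ell}(T)\geq0.51$ for all large $T$.
\end{theorem}

\begin{theorem}\label{thm4}
For all $k<\ell$ of the same parity there is an $\eta=\eta(k,\ell)>0$ such that, for all large $T$,
\[
\eta\leq\cP_{k,\ell}(T)\leq1-\eta.
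\]
Moreover, at least $\eta T\log T$ sign changes of $Z^{(\ell)}$ in $[T,2T]$ are at distance more than $\eta/\log T$ from every real zero of $Z^{(k)}$.
\end{theorem}

\begin{remark}
We do not prove that $\cP_{k,\ell}(T)$ converges, nor that it exceeds $1/2$ when $\ell>8k+2$. The first case of the latter problem is $(k,\ell)=(0,4)$.
\end{remark}

Bui and Hall use Cauchy--Schwarz and a fourth moment, which confines them to mollifiers shorter than $T^{1/8}$. We need only a mollified second moment, for which any fixed exponent below $4/7$ is allowed. Put $\varpi=e^{2\pi i/3}$ and
\[
\Psi(a,b)=\log\max_{\pm}\big|a+b\pm\sqrt{3ab}\,\big|.
\]
For real $a,b$ the two numbers $a+b\pm\sqrt{3ab}$ have product $|a+\varpi b|^2$. If $ab\leq0$ they have the same modulus, and if $ab>0$ their ratio is at most $(2+\sqrt3)^2$. By homogeneity, whenever $a\bar b$ is real,
\begin{equation}\label{key}
\Psi(a,b)\leq\log|a+\varpi b|+\mathbf 1_{a\bar b>0}\log(2+\sqrt3).
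\end{equation}
If $a$ and $b$ are holomorphic functions then $\Psi(a,b)$ is subharmonic, so its mean on the critical line is at least its value far to the right. This gives our unconditional majority results.

For Theorem \ref{thm4}, suppose that the product has almost constant sign. The method of Levinson \cite{L} and Conrey \cite{C83} then shows that the two derivatives share most of their zeros. Their ratio is therefore nearly real a little way off the line, and this contradicts its correlation with a sum over primes. For Theorem \ref{thm2} we bound the proportion in terms of the mean of $|Z/Z''|^{1/2}$ over the critical points of $Z$. Both arguments use limits of $Z$ at the scale of the zero spacing. For earlier uses of such limits, and of stationary Herglotz functions, see \cite{AW,CNN,NN,S}.

Sections \ref{seclem} and \ref{secmom} collect the lemmas and mean values that we need. Section \ref{seclim} treats the local limits, and Section \ref{secratio} the ratio of two derivatives. Theorems \ref{thm1}, \ref{thm3} and \ref{thm4} are deduced in Section \ref{secded}, and Theorem \ref{thm2} in Section \ref{secRH}.

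\section{Various lemmas}\label{seclem}

We write $L=\log T$, $s=\sigma+it$ and $\langle f\rangle=T^{-1}\int_T^{2T}f\,dt$. Inside these brackets, functions of $s$ are evaluated at $\frac12+it$ unless another point is shown. For functions of $x\in[0,1]$ we use the $L^2$ norm $\|\cdot\|$, and we put
\[
u=1-2x.
\]
Define $\zeta_j$ by $Z^{(j)}(t)=(iL/2)^je^{i\theta(t)}\zeta_j(\frac12+it)$ and analytic continuation. For $0\leq\sigma\leq2T$ and $T/3\leq t\leq4T$, Stirling's formula gives
\begin{equation}\label{zetaj}
\zeta_j(s)=\Big(1+\frac2L\frac d{ds}\Big)^j\zeta(s)+O\Big(\sum_{n\leq j}L^{-n-1}|\zeta^{(n)}(s)|\Big).
\end{equation}
On the critical line $\zeta_k\overline{\zeta_\ell}$ is real, with the sign of $(-1)^dZ^{(k)}Z^{(\ell)}$.

The first lemma is a subharmonic form of Littlewood's lemma.

\begin{lemma}\label{sub}
Let $\psi$ be subharmonic and at most $O(L)$ for $\frac14<\sigma<T$, $\frac T2<t<3T$, with $\psi(\frac12+L+it)=\psi_\infty+o(1)$ uniformly. If $\psi(\frac12+it)\leq f(t)$, where $f$ is bounded below by a constant, then $\langle f\rangle\geq\psi_\infty+o(1)$.
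\end{lemma}
\begin{proof}
After adding a constant we have $f\geq0$. Consider the half-disc $|s-\frac12-it_0|<\sqrt T$, $\sigma>\frac12$. Seen from $\frac12+L+it_0$, its arc has harmonic measure $O(L/\sqrt T)$. Hence
\[
\psi_\infty+o(1)\leq\int_{-\sqrt T}^{\sqrt T}K(h)f(t_0+h)\,dh,
\]
where $K\geq0$ does not depend on $t_0$ and $\int K\leq1$. Now integrate over $T+\sqrt T\leq t_0\leq2T-\sqrt T$.
\end{proof}

\begin{lemma}\label{first}
Let $A(s)$ be holomorphic for $\sigma\geq\frac12$, $T\leq t\leq2T$. Suppose that, for each fixed $\varepsilon>0$ and large $T$, we have $A(s)\ll T^\varepsilon(1+T^{\alpha(1-\sigma)})$ there, and $A(s)=\sum a_nn^{-s}$ for $\sigma\geq1+\varepsilon$, where $\sum|a_n|n^{-1-\varepsilon}\ll1$ and $a_n\ll T^\varepsilon$ for $n\leq2T$. Then, for integers $1\leq m\leq T$,
\[
\langle A\,m^{it}\rangle=\frac{a_m}{\sqrt m}+O\big(T^{\varepsilon-1}(T^{\alpha/2}+\sqrt m)\big).
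\]
For $2\leq m\leq T$ the mean $\langle A\,m^{-it}\rangle$ is bounded by the same error term.
\end{lemma}
\begin{proof}
Move the integral of $A(s)m^{\pm(s-1/2)}$ to $\sigma=1+\varepsilon$. The horizontal segments are absorbed by the error term. On the new line integrate term by term, using $\int_T^{2T}v^{it}dt\ll1/|\log v|$ for $v\neq1$.
\end{proof}

\section{Mollified second moment}\label{secmom}

For $0<\vartheta<4/7$ and a real polynomial $P$ with $P(0)=0$ and $P(1)=1$, let
\[
M(s)=\sum_{n\leq T^\vartheta}\frac{\mu(n)}{n^s}P\Big(1-\frac{\log n}{\vartheta L}\Big),\qquad
V_{Q,z}(s)=M(s)\,Q\Big(-\frac1L\frac d{ds}\Big)\zeta\Big(s+\frac zL\Big).
\]
We use Conrey's mean value theorem \cite[Theorem 2]{C89}, in the form given by the proposition with complex shifts from which he derives it. The passage from shifts to polynomials $Q$ is by Cauchy's formula, as in \cite[Section 3]{Y}.

\begin{proposition}[Conrey]\label{conrey}
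For a fixed complex polynomial $Q$, and uniformly for bounded complex $z$, we have $\langle|V_{Q,z}|^2\rangle=c(e^{-zx}Q(x))+o(1)$, where
\[
c(w)=\frac{|w(0)|^2+|w(1)|^2}2+\mathcal A\|w\|^2+\mathcal B\|w'\|^2,\qquad\mathcal A=\frac{\|P'\|^2}\vartheta,\quad\mathcal B=\vartheta\|P\|^2.
\]
\end{proposition}

If $Q=\sum q_ju^j$, then by \eqref{zetaj} we may replace $V_{Q,z}(s)$ by $M(s)\sum q_j\zeta_j(s+z/L)$, with an error that is $o(1)$ in mean square. By Weyl's bound, $V_{Q,z}$ satisfies Lemma \ref{first} with $\alpha=\frac13+\frac47=\frac{19}{21}$. In particular,
\begin{equation}\label{near1}
\langle|V_{Q,z}-1|^2\rangle=c(e^{-zx}Q)-1+o(1)\qquad\text{if }Q(0)=1.
\end{equation}

By the \emph{mollifier with parameter} $\kappa>0$ we mean the limiting choice $\vartheta=4/7$, $P(x)=\sinh(\tau x)/\sinh\tau$, where $\tau=4\kappa/7$. Since $c(w)$ is continuous in $\vartheta$ and in $P,w\in C^1[0,1]$, any strict inequality obtained with this choice also holds for a nearby admissible one. Here
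\begin{equation}\label{AB}
\mathcal A=\frac\kappa2\Big(\coth\tau+\frac\tau{\sinh^2\tau}\Big),\qquad\mathcal B=\frac1{2\kappa}\Big(\coth\tau-\frac\tau{\sinh^2\tau}\Big).
\end{equation}
The choice $\kappa=\|w'\|/\|w\|$ gives Conrey's optimum
\begin{equation}\label{opt}
c(w)=\frac{|w(0)|^2+|w(1)|^2}2+\|w\|\|w'\|\coth\frac{4\|w'\|}{7\|w\|}.
\end{equation}
For any $\kappa$ we have $\mathcal B\leq1/(2\kappa)$ and $\mathcal A\leq\kappa(1+\epsilon_\kappa)/2$, where $\epsilon_\kappa=(\tau+\frac12)/\sinh^2\tau$. So, for real $w$,
\begin{equation}\label{cbound}
c(w)\leq w(0)^2+\frac{\|w'+\kappa w\|^2}{2\kappa}+\frac{\kappa\epsilon_\kappa}2\|w\|^2.
\end{equation}

\section{Local limits of Hardy's function}\label{seclim}

Fix a mollifier, choose $t$ uniformly in $[T,2T]$, and consider the random function
\[
F^{[T]}(z)=|M(\tfrac12+it)|\,Z(t-z/L),\qquad z=h+iy.
\]
For a polynomial $Q$ write $F_Q=Q(\frac12-i\frac d{dz})F$, so that $F_{u^j}=(2i)^jF^{(j)}$. Then
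\[
F^{[T]}_{u^j}(z)=|M(\tfrac12+it)|\,e^{i\theta(t-z/L)}\zeta_j(\tfrac12+it-iz/L),\qquad|e^{i\theta(t-z/L)}|\sim e^{y/2}.
\]
By Proposition \ref{conrey} and Cauchy's formula, the maximum of $|F^{[T]}|$ on any fixed disc is bounded in mean square. By the theorems of Montel and Prokhorov, every sequence $T\to\infty$ therefore has a subsequence along which $F^{[T]}$ converges in distribution, for locally uniform convergence, to a random entire function $F$ that is real on $\R$. We call $F$ a \emph{local limit}.

Fatou's lemma gives
\begin{equation}\label{upper}
\E|F_Q(z)|^2\leq e^yc(e^{izx}Q)\ll(1+|z|)^2e^{|y|}.
\end{equation}
In the other direction,
\begin{equation}\label{lower}
\E\log|F_Q(iy)|\geq y/2\qquad\text{if }Q(0)=1,\ y\in\R.
\end{equation}
To see this, apply Lemma \ref{sub} to $\psi=\log|M(s)\sum q_j\zeta_j(s+y/L)|$ and $f=\max(\psi,-C)$. As $f$ is uniformly integrable, we may pass to the limit and then let $C\to\infty$.

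In particular $F_Q(iy)\neq0$ almost surely when $Q(0)=1$. Translating $t$ by $O(1/L)$ changes its law by $o(1)$ in total variation. So the law of $F$, taken up to a constant factor, is invariant under real translations. Thus the zeros of the functions $F_Q$, and the ratios of these functions, are stationary.

\begin{proposition}\label{zeros}
Let $Q(0)=1$ and $G=F_Q$. Write the intensity measure of the zeros of $G$, counted with multiplicity, as $(2\pi)^{-1}dh\,d\nu(y)$. Then
\begin{enumerate}
\item[(i)] $\nu(\R)\leq1$ and $2\nu([0,\infty))\leq\log c(e^xQ)$;
\item[(ii)] $\E\Im(G'/G)(0)=-\frac12+\nu((0,\infty))+\frac12\nu(\{0\})$;
\item[(iii)] if $Q(1)\neq0$ and $r>0$, then $\E\big|\log|G(ir)/G(-ir)|\big|\leq r\,\nu(\R\setminus\{0\})$.
\end{enumerate}
\end{proposition}
\begin{proof}
By \eqref{upper}, \eqref{lower} and Jensen's formula, the expected number of zeros in $|z|\leq R$ is $O(R)$ for $R\geq1$. Hence $\nu$ is finite, and $\sum_\rho|\Im\rho|/|\rho|^2$, summed over the zeros, has finite mean. By \eqref{upper} the integral $\iint|G|^2e^{-2|z|}$ is almost surely finite, so $G$ has order at most $1$. Hadamard's theorem now gives
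\begin{equation}\label{had}
\log\Big|\frac{G(iy)}{G(0)}\Big|=\beta y+\sum_\rho\log\frac{|iy-\rho|}{|\rho|}
\end{equation}
with a real random variable $\beta$. We have
\begin{equation}\label{logint}
\int_\R\log\Big|\frac{h+ia}{h+ib}\Big|\,dh=\pi(|a|-|b|)\qquad(a,b\in\R),
\end{equation}
and the integrand has constant sign. So all terms in \eqref{had} are integrable, and $J(y)=\E\log|G(iy)|$ satisfies
\[
J(y)-J(0)=y\,\E\beta+\frac12\int\big(|y-v|-|v|\big)\,d\nu(v).
\]
Also $y/2\leq J(y)\leq|y|/2+O(\log(2+|y|))$. Letting $y\to\pm\infty$ we find that
\[
\E\beta+\tfrac12\nu(\R)=\tfrac12,\qquad-\E\beta+\tfrac12\nu(\R)\leq\tfrac12.
\]
Thus $\nu(\R)\leq1$, and
\[
\nu([0,\infty))\leq\frac12\int\big(|1+v|-|v|+1\big)\,d\nu(v)=J(-1)+\tfrac12-J(0)\leq\tfrac12\log c(e^xQ).
\]
This is (i). Differentiating \eqref{had} gives $\Im(G'/G)(0)=-\beta+\sum\Im\rho/|\rho|^2$, and (ii) follows on taking means.

For (iii), equations \eqref{had} and \eqref{logint} give, for $y>0$,
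\begin{equation}\label{odd}
\E\Big|\log\Big|\frac{G(iy)}{G(-iy)}\Big|-2\beta y\Big|\leq\int\min(y,|v|)\,d\nu(v),
\end{equation}
which is $o(y)$ as $y\to\infty$. Now $\overline{G(\bar z)}=F_{Q^*}(z)$, where $Q^*(x)=\overline Q(1-x)$ and $Q^*(0)\neq0$. Applying \eqref{upper} and \eqref{lower} to $Q$ and to $Q^*/Q^*(0)$, we see that $\log|G(\pm iy)|-y/2$ has $L^1$ norm $O(\log y)$. Hence $\beta=0$ almost surely, and (iii) follows from \eqref{odd}.
\end{proof}

The next result is a version, for local limits, of Conrey's estimates \cite{C83} for the critical zeros of $\xi^{(\ell)}$.

\begin{proposition}\label{lev}
Put $\delta_2=0.04$, and $\delta_\ell=0.039/\ell$ for $\ell\geq3$. There is a mollifier, depending on $\ell$, such that for every local limit the sign changes of $F^{(\ell)}$ on $\R$ have intensity at least $(1-\delta_\ell)/2\pi$.
\end{proposition}
\begin{proof}
Let $Q$ be $\frac12u^\ell$ plus a real combination of powers $u^j$ with $j\not\equiv\ell\pmod2$, and let $Q(0)=1$. On $\R$ write $F_Q=Re^{i\varphi}$ with real analytic $R$ and $\varphi$. Then $2^{\ell-1}F^{(\ell)}=R\cos(\varphi-\pi\ell/2)$. The cosine has at least $|\varphi(X)-\varphi(0)|/\pi-1$ sign changes in $[0,X]$. Each of them is a sign change of $F^{(\ell)}$, unless it is a zero of $F_Q$. Since $\varphi'=\Im F_Q'/F_Q$, Proposition \ref{zeros} shows that $2\pi$ times the required intensity is at least
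\[
1-2\nu([0,\infty))\geq1-\log c(e^xQ).
\]
Such polynomials approximate $\max(u,0)^\ell$ in $C^1$. So it suffices to show that $c(w)<1+\delta_\ell$ for $w=e^x\max(u,0)^\ell$.

With $I_n=\int_0^1v^ne^{1-v}dv$ we have
\[
2\|w\|^2=I_{2\ell},\qquad2\|w'\|^2=I_{2\ell}-4\ell I_{2\ell-1}+4\ell^2I_{2\ell-2}.
\]
For $\ell=2$ this gives $\|w\|^2=0.11938\ldots$ and $\|w'\|^2=2.3731\ldots$, so $c(w)<1.039$ by \eqref{opt}. For $\ell=3$ the values are $0.08145\ldots$ and $3.2162\ldots$, so $c(w)<1.0128$. For $\ell\geq4$ take $\kappa=2\ell$ in \eqref{cbound} and use $e^{2x}\leq1/u$ on $[0,\frac12)$. We obtain
\begin{align*}
c(w)-1&\leq\frac1{4\kappa}\int_0^1v^{\kappa-3}\big((\kappa+1)v-\kappa\big)^2dv+\frac{\epsilon_\kappa}4\\
&=\frac1{4\kappa}\Big(\frac1\kappa+\frac4{(\kappa-1)(\kappa-2)}\Big)+\frac{\epsilon_\kappa}4<\frac{0.111+0.009}{\ell^2}<\delta_\ell.\qedhere
\end{align*}
\end{proof}

\section{The ratio of two derivatives off the critical line}\label{secratio}

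We measure how far a ratio $D/S$ is from being real by
\begin{equation}\label{Delta}
\Delta(S,D):=\frac{2|\Im(D\bar S)|}{|S|^2+|D|^2}\leq\Big|\log\Big|\frac{S+iD}{S-iD}\Big|\Big|.
\end{equation}
The inequality holds because the right side equals $\operatorname{artanh}\Delta$.

\begin{proposition}\label{ratio}
Put $r=4$ if $\ell=2$, and $r=3\ell$ if $\ell\geq3$. There are real linear combinations $Q_0,Q_1$ of $u^k$ and $u^\ell$, with $Q_0(0)=1$ and $Q_1(0)=0$, such that every local limit satisfies
\[
\E\,\Delta\big(F_{Q_0}(ir),F_{Q_1}(ir)\big)>r\delta_\ell.
\]
\end{proposition}
\begin{proof}
Put $S=V_{Q_0,r}$, $D=V_{Q_1,r}$ and $w_j=e^{-rx}Q_j$. The function $\Delta$ is bounded, and continuous away from the origin, so the mean in question is the limit of $\langle\Delta(S,D)\rangle$. This does not depend on the mollifier, which we are therefore free to choose. We claim that, for a suitable $\lambda>0$,
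\begin{equation}\label{claim}
\langle\Delta(S,\lambda D)\rangle\geq\frac{\sqrt2}6\Big(\frac{\cV}{c(w_1)}\Big)^2-\sqrt{c(w_0)-1}+o(1),\qquad\cV=\int_0^{1/2}w_1(x)^2\frac{dx}x.
\end{equation}
The factor $\lambda$ can then be absorbed into $Q_1$.

Let $\Pi(s)=\sum_{p\leq\sqrt T/L}w_1(\log p/L)p^{-s}$. Its coefficients are those of $D$ at the same primes. Lemma \ref{first} gives $\langle D\overline\Pi\rangle\to\cV$, $\langle D\Pi\rangle\to0$ and $\langle D^2\rangle\to0$. The mean value theorem for Dirichlet polynomials gives $\langle|\Pi|^4\rangle\to2\cV^2$, while termwise integration shows that $\langle\Pi^4\rangle$ and $\langle\Pi^3\overline\Pi\rangle$ tend to $0$. Hence
\[
\langle\Im D\,\Im\Pi\rangle\to\tfrac12\cV,\qquad\langle(\Im D)^2\rangle\to\tfrac12c(w_1),\qquad\langle(\Im\Pi)^4\rangle\to\tfrac34\cV^2.
\]
By H\"older's inequality the first of these means is at most
\[
\langle|\Im D|\rangle^{1/2}\langle(\Im D)^2\rangle^{1/4}\langle(\Im\Pi)^4\rangle^{1/4}.
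\]
Therefore $\langle|\Im D|\rangle\geq\cV/\sqrt{6c(w_1)}+o(1)$.

Let $D_0=D\bar S$ if $|S|\leq1$, and $D_0=D/S$ otherwise. In both cases $|D_0-D|\leq|D||S-1|$, and
\[
\Delta(S,D)\geq\frac{2|\Im D_0|}{1+|D|^2}\geq\frac{2|\Im D|}{1+|D|^2}-|S-1|\geq2|\Im D|-|D||\Im D|-|S-1|.
\]
Apply this to $\lambda D$. By Cauchy--Schwarz and \eqref{near1},
\[
\langle\Delta(S,\lambda D)\rangle\geq\frac{2\lambda\cV}{\sqrt{6c(w_1)}}-\frac{\lambda^2c(w_1)}{\sqrt2}-\sqrt{c(w_0)-1}+o(1).
\]
The best $\lambda$ gives \eqref{claim}.

\emph{The case $\ell=2$.} Take $Q_0=(1+u^2)/2$, $Q_1=(1-u^2)/4$ and $\kappa=6$. By \eqref{AB} and direct integration we have, after rounding,
\begin{gather*}
\mathcal A=3.04969,\quad\mathcal B=0.082304,\quad\|w_0\|^2=0.084883,\quad\|w_0'\|^2=2.95276,\\
\|w_1\|^2=0.0017064,\quad\|w_1'\|^2=0.050754,\quad\cV=0.009072.
\end{gather*}
Thus $c(w_0)<1.0025$, $c(w_1)<0.0094$ and $\cV/c(w_1)>0.96$. The main term in \eqref{claim} exceeds $0.167$, whereas $r\delta_2=0.16$.

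\emph{The case $\ell\geq3$.} Put $m=\ell-k$, and take $Q_0=u^k$, $Q_1=u^k-u^\ell$ and $\kappa=r+2k$. Then $11\leq\kappa\leq5r/3$, $\epsilon_\kappa<10^{-4}$, and $k^2/r^4\leq(\ell-2)^2/(81\ell^4)\leq1/5184$. We have
\begin{align*}
w_0'+\kappa w_0&=-4kxu^{k-1}e^{-rx},\\
w_1'+\kappa w_1&=\big(2mu^{\ell-1}-4kxu^{k-1}(1-u^m)\big)e^{-rx}.
\end{align*}
The first formula and \eqref{cbound} give $c(w_0)-1\leq2k^2/r^4+10^{-4}<0.0005$.

In the second formula we subtract two terms of the same sign, and the latter is at most $8kmx^2$ in modulus. Using $u\leq e^{-2x}$ on $[0,\frac12]$, we get
\[
\|w_1'+\kappa w_1\|^2\leq\frac{2m^2}{5\ell-2}+\frac{2m^2e^{-r}}r+\frac{48k^2m^2}{r^5}\leq1.008\,\frac{2m^2}{5\ell-2}.
\]
As $w_1$ vanishes at $0$ and $1$, we have $\kappa\|w_1\|\leq\|w_1'+\kappa w_1\|$. So \eqref{cbound} gives
\[
c(w_1)\leq\frac{1.01\,m^2}{\kappa(5\ell-2)}.
\]
On the other hand, by $e^{-2x}\geq u$ and convexity,
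\[
\cV\geq\int_0^1\frac{v^\kappa(1-v^m)^2}{1-v}\,dv=\sum_{j=1}^m\frac m{(\kappa+j)(\kappa+m+j)}\geq\frac{m^2}{(\kappa+\frac{m+1}2)(\kappa+\frac{3m+1}2)}.
\]
Since $\kappa+2m=5\ell$, the last denominator equals $\kappa(5\ell-2)$ times
\[
1+\frac3{5\ell-2}+\frac{(m+1)(3m+1)}{4\kappa(5\ell-2)}.
\]
This is less than $1.268$ for $(k,\ell)=(1,3)$. For $\ell\geq4$ it is at most $1+\frac16+\frac{65}{864}<1.268$, because $m\leq\ell$ and $\kappa\geq3\ell$. Hence $\cV/c(w_1)>0.78$. The main term in \eqref{claim} exceeds $0.12$, whereas $r\delta_\ell=0.117$.
\end{proof}

\section{Deduction of Theorem \ref{thm1}, Theorem \ref{thm3} and Theorem \ref{thm4}}\label{secded}

\subsection{The majority}

Fix $\lambda>0$, and put $a=\zeta_kM$, $b=\lambda\zeta_\ell M$ and $w=u^k+\varpi\lambda u^\ell$. Away from the zeros of $ab$, the function $\Psi(a,b)$ is locally the maximum of the logarithms of the moduli of two holomorphic functions. Those zeros are isolated and $e^{\Psi}$ is continuous, so $\Psi(a,b)$ is subharmonic. It satisfies Lemma \ref{sub} with $\psi_\infty=\Psi(1,\lambda)$.

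In \eqref{key} we use
\[
2\log|a+\varpi b|\leq\log c(w)-1+\frac{|a+\varpi b|^2}{c(w)}.
\]
Since $\langle|a+\varpi b|^2\rangle\to c(w)$, Lemma \ref{sub} yields
\begin{equation}\label{maj}
\cP_{k,\ell}(T)\geq\frac{2\log(1+\lambda+\sqrt{3\lambda})-\log c(w)}{2\log(2+\sqrt3)}+o(1).
\end{equation}

For $(k,\ell)=(0,2)$ take $\lambda=6/5$. Then $|w(0)|^2=|w(1)|^2=31/25$, $\|w\|^2=111/125$ and $\|w'\|^2=192/25$. By \eqref{opt} we have $c(w)=4.0392\ldots$, and the main term in \eqref{maj} exceeds $0.5408$. This proves the lower bound in Theorem \ref{thm1}, and the case $k=0$ of Theorem \ref{thm3}.

For $k\geq1$ take $\lambda=1$, and put $X=2k+1$, $Y=2\ell+1$. Then
\begin{align*}
\|w\|^2&=\frac{X^2+Y^2}{XY(X+Y)}\leq\frac1X\leq\frac13,\\
\|w'\|^2&=\frac{4k^2}{2k-1}+\frac{4\ell^2}{2\ell-1}-\frac{4k\ell}{k+\ell-1}\leq\frac{X^2+Y^2}{X+Y}+\frac{16}5.
\end{align*}
If $\ell\leq8k+2$, then $v=Y/X+X/Y$ is at most $8+\frac17-\frac3X$. Therefore
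\[
\|w\|^2\|w'\|^2\leq\frac{v^2}{v+2}+\frac{16}{5X}\leq6+\frac17+\frac49+\frac1{5X}<2.58^2.
\]
Now $\|w'\|/\|w\|\geq3\|w\|\|w'\|$, and $x\coth(12x/7)$ is increasing. So \eqref{opt} gives $c(w)<3.59$, and the main term in \eqref{maj} exceeds $0.514$. This proves Theorem \ref{thm3}.

\subsection{Both signs occur}

Suppose that one of the assertions of Theorem \ref{thm4} fails along a sequence $T\to\infty$, with $\eta\to0$. Pass to a local limit $F$, using the mollifier of Proposition \ref{lev}. We claim that, almost surely, every sign change of $F^{(\ell)}$ is a zero of $F^{(k)}$.

If $\cP_{k,\ell}(T)$ tends to $0$ or $1$, then one fixed strict sign of $F^{(k)}(h)F^{(\ell)}(h)$ has probability zero for every rational $h$. So this product does not change sign, and the claim follows. If the last assertion fails, take rationals $h_1<h_2$ and $\varepsilon>0$. Consider the event that $F^{(\ell)}(h_1)F^{(\ell)}(h_2)<0$ and that $F^{(k)}$ has no zero in $[h_1-\varepsilon,h_2+\varepsilon]$. This event is open, and for $F^{[T]}$ it has probability $O(\eta)+o(1)$. It therefore has probability zero for $F$, and the claim follows again.

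Take $Q_0,Q_1$ and $r$ from Proposition \ref{ratio}, and let $G=F_{Q_0}+iF_{Q_1}$. This is a linear combination of $F^{(k)}$ and $F^{(\ell)}$, so it vanishes at every sign change of $F^{(\ell)}$. By Propositions \ref{lev} and \ref{zeros}(i), its zeros satisfy $\nu(\R\setminus\{0\})\leq\delta_\ell$. Since $Q_j(1-x)=(-1)^kQ_j(x)$, we have $(Q_0+iQ_1)(1)\neq0$ and $|G(-ir)|=|F_{Q_0}(ir)-iF_{Q_1}(ir)|$. Now \eqref{Delta} and Proposition \ref{zeros}(iii) give
\[
\E\,\Delta\big(F_{Q_0}(ir),F_{Q_1}(ir)\big)\leq r\delta_\ell,
\]
contrary to Proposition \ref{ratio}. This proves Theorem \ref{thm4}, and with it the upper bound in Theorem \ref{thm1}.

\section{Deduction of Theorem \ref{thm2}}\label{secRH}

Assume RH. Let $F$ be a local limit, and let $q$ be the probability that $F(0)F''(0)>0$. This product is almost surely non-zero, so $\cP_{0,2}(T)\to1-q$ along the subsequence. It suffices to prove that
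\begin{equation}\label{goal}
\frac2{3\pi^2}\leq q\leq\frac2\pi\arccos(0.879),
\end{equation}
since the left side exceeds $1/15$ and the right side is less than $0.317$.

By Hurwitz's theorem $F$ has only real zeros. It is real and of order at most $1$, so $F'$ also has only real zeros. Hence
\[
g_0=2iF'/F\qquad\text{and}\qquad g_1=2iF''/F'
\]
have non-negative real part for $y>0$. For fixed $Q$ with $Q(0)=1$, taking $\kappa=y$ in \eqref{cbound} gives $c(e^{-yx}Q)-1\ll y^{-2}$ for large $y$. Ratios do not depend on the mollifier, so \eqref{near1} shows that
\begin{equation}\label{to1}
g_0(iy)\to1\quad\text{and}\quad g_1(iy)\to1\qquad\text{in probability as }y\to\infty.
\end{equation}
In particular the real parts are strictly positive.

Let $\gamma$ run over the poles of $1/g_0$, that is, the zeros of $F'$ at which $F\neq0$. These poles are simple, with residues $2i\omega_\gamma$, where $\omega_\gamma=-F(\gamma)/(4F''(\gamma))>0$. For stationary weights $f_\gamma\geq0$ put
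\[
\Sigma(f)=2\pi\,\E\sum_{0\leq\gamma<1}f_\gamma.
\]
By \eqref{to1} the Herglotz representation of $1/g_0$ has no linear term. Thus, for $z,z'$ in the upper half-plane,
\begin{equation}\label{herg}
\frac1{g_0(z)}+\frac1{\overline{g_0(z')}}=-2i(z-\overline{z'})\sum_\gamma\frac{\omega_\gamma}{(z-\gamma)(\overline{z'}-\gamma)}.
\end{equation}
Taking $z=z'=iy$ gives $\E\Re(1/g_0(iy))=\Sigma(\omega)$. So \eqref{to1} and Fatou's lemma yield
\begin{equation}\label{m1}
\Sigma(\omega)\geq1.
\end{equation}

\subsection{Three Dirichlet series}

In the region $\frac12<\sigma\leq2$, $\frac T2\leq t\leq3T$ we have
\[
\frac L2+\frac{\zeta'}\zeta(s)=b(s)+\frac{\xi'}\xi(s),\qquad b(s)=\frac12\log\frac{2\pi T}s+O\Big(\frac1T\Big).
\]
Here $\Re b>1/3$, $b'\ll1/T$, and $\Re\xi'/\xi>0$ by RH. So the functions
\[
A_\beta(s)=\Big(1+\frac\beta L\frac{\zeta'}\zeta(s)\Big)^{-1},\qquad\beta=1,2,
\]
are holomorphic there, with $|A_1|\leq2$, $A_2\ll L$ and $\Re A_2>0$.

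Next let $W=\zeta^{-1}(1+\frac2L\frac d{ds})^2\zeta$. Freeze $b$ at its value at a given point, and put $f=b\xi+\xi'$. At that point
\[
\frac{L^2}4W=\Big(b+\frac{\xi'}\xi\Big)\Big(b+\frac{f'}f\Big)+O\Big(\frac1T\Big).
\]
Like $\xi$, the function $f$ is a limit of polynomials with no zeros in $\sigma>\frac12$. So both factors have real part greater than $1/3$. The same is then true of their geometric mean, and hence their product is at distance at least $1/9$ from $(-\infty,0]$. Thus the principal value $\log W$ is holomorphic in the region. For fixed $y>0$ it is $O(\log L)$ when $\sigma\geq\frac12+y/L$.

Each of $A_1$, $A_2$ and $\log W$ is a power series, with coefficients bounded by $1$, in a Dirichlet series $\sum d_nn^{-s}$ with $|d_n|\leq4\Lambda(n)/L+4\Lambda_2(n)/L^2$. Here $\Lambda_2=\mu*\log^2$. For fixed $\varepsilon$ and large $T$ we have $\sum|d_n|n^{-1-\varepsilon}\leq\frac12$. We also have $\sum_{m\mid n}|d_m|m^{-\varepsilon}\leq\frac12$ for $n\leq2T$, since $\sum_{m\mid n}|d_m|\ll1$ and each fixed $d_m$ tends to $0$. So for $n\leq2T$ the $n$-th Dirichlet coefficient of each function is at most $2n^\varepsilon$. After a shift by $y/L$, all three satisfy Lemma \ref{first} with $\alpha=0$.

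Finally, at $s=\frac12+it-iz/L$ with $\Im z>0$, the functions $A_2$, $1-A_1$ and $W$ converge in distribution, locally uniformly, to
\[
\frac1{g_0},\qquad B:=\frac{g_0-1}{g_0+1}\qquad\text{and}\qquad g_0g_1=-\frac{4F''}F.
\]

\subsection{The lower bound for $q$}

Fix $y,\varepsilon>0$, and put $w(x)=-4x(1-x)e^{-yx}$. The coefficient of $\log W(s+y/L)$ at a prime $p$ is $w(\log p/L)$. Let
\[
\Pi(s)=\sum_{p\leq T^{1-\varepsilon}}w\Big(\frac{\log p}L\Big)p^{-s},\qquad\cV=\int_0^{1-\varepsilon}w(x)^2\frac{dx}x.
\]
Then $\langle(\Im\Pi)^2\rangle\to\cV/2$, and Lemma \ref{first} gives $\langle\arg W(s+y/L)\,\Im\Pi\rangle\to\cV/2$. By Cauchy--Schwarz and bounded convergence,
\[
\E\big(\arg(g_0g_1)(iy)\big)^2\geq\cV/2.
\]
The function $(\arg g_0g_1)^2$ is bounded and subharmonic. Its boundary values are $\pi^2$ where $FF''>0$, and $0$ where $FF''<0$. Poisson's inequality and stationarity therefore give $\pi^2q\geq\cV/2$. As $y,\varepsilon\to0$ we have $\cV\to4/3$, which proves the first inequality in \eqref{goal}.

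\subsection{Sums over the critical points}

\begin{proposition}\label{hell}
We have $\Sigma(\sqrt\omega)\geq0.879$.
\end{proposition}
\begin{proof}
We first compute a covariance, then deduce two estimates from it.

The coefficients of $A_\beta$ are $a_n=\sum_{j\geq0}(\beta/L)^j\Lambda^{*j}(n)$; similar sums occur in \cite{FGL}. For fixed smooth $\phi$ we claim that
\begin{equation}\label{coef}
\sum_{2\leq n\leq T}\frac{a_n^2}n\phi\Big(\frac{\log n}L\Big)\to\int_0^1\phi\,d\varrho_\beta,\qquad d\varrho_\beta=\sum_{j\geq1}\frac{\beta^{2j}j!}{(2j-1)!}x^{2j-1}dx.
\end{equation}
Indeed, $\Lambda^{*j}(n)\leq L^j$ for $n\leq T$, and Rankin's trick with exponent $j/L$ gives $\sum_{n\leq T}\Lambda^{*j}(n)/n\leq(eL/j)^j$. By Minkowski's inequality we may therefore restrict to bounded $j$. The integers that are not squarefree then contribute $O(1/L)$. For a product of $j$ distinct primes we have $\Lambda^{*j}(n)=j!\prod_{p\mid n}\log p$. The $j$-fold convolution of $x\,dx$ is $x^{2j-1}dx/(2j-1)!$, so \eqref{coef} follows from Mertens' theorem. We note that
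\[
E_\beta:=\int_0^1(1-x)\,d\varrho_\beta=\sum_{j\geq1}\frac{\beta^{2j}j!}{(2j+1)!}
\]
satisfies $E_1<0.1846$ and $E_2<1.0301$.

Let $\phi\in C_c^\infty(-1,1)$ be real and even, and write $\phi(x)=\int K(h)e^{ihx}dh$. Put $s_0=\frac12+y/L+it$, with $y>0$ fixed. Moving the contour to $\Im h=L$, where the Dirichlet series converges absolutely, gives
\[
\widetilde A_\beta(t):=\int_{-T}^TK(h)A_\beta\Big(s_0-\frac{ih}L\Big)dh=\sum_na_n\phi\Big(\frac{\log n}L\Big)n^{-s_0}+O\Big(\frac1T\Big).
\]
By Lemma \ref{first} and \eqref{coef},
\begin{equation}\label{cov}
\big\langle\widetilde A_\beta\,\overline{A_\beta(s_0)}\big\rangle\to\phi(0)+\int_0^1\phi\,e^{-2yx}d\varrho_\beta,\qquad\big\langle\widetilde A_\beta\,A_\beta(s_0)\big\rangle\to\phi(0).
\end{equation}
The same holds for $1-A_1$, without the terms $\phi(0)$.

\emph{The second moment.} Here we follow Montgomery's argument for simple zeros \cite{M}. Suppose that $K\geq0$. By \eqref{cov} and Fatou's lemma,
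\[
\E\int K(h)\Re\frac1{g_0(iy)}\Re\frac1{g_0(h+iy)}\,dh\leq\phi(0)+\frac12\int_0^1\phi\,e^{-2yx}d\varrho_2.
\]
By \eqref{herg} we have $\Re(1/g_0(z))=\sum2y\omega_\gamma/|z-\gamma|^2$. On expanding the product all terms are non-negative, and the diagonal contributes $\Sigma(\omega^2)\int\phi(x)e^{-2y|x|}dx$. Take $\phi=\phi_0*\phi_0$, where $\phi_0$ is smooth, even and increases to the indicator function of $(-\frac12,\frac12)$, and let $y\to0$. This gives
\begin{equation}\label{m2}
\Sigma(\omega^2)\leq1+\tfrac12E_2<1.5151.
\end{equation}

\emph{The small weights.} The function $B$ is bounded by $1$ in the upper half-plane, so the spectral measure of the stationary process $B(h)$ is supported in $[0,\infty)$. Letting $y\to0$ in \eqref{cov} for $1-A_1$, we see that this measure equals $\varrho_1$ on $[0,1)$.

We work in the Hardy space $H^2$ of the upper half-plane, with inner product $(f_1,f_2)=\frac1{2\pi}\int_\R f_1\overline{f_2}$ and norm $\|\cdot\|_2$. Its reproducing kernel is $i/(z-\overline{z'})$. Let $B^*$ be the adjoint of multiplication by $B$, and put
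\[
e_\gamma(z)=i\sqrt{\omega_\gamma}\,\frac{1+B(z)}{z-\gamma},\qquad k_h(z)=\int_0^1e^{ix(z-h)}dx.
\]
The $k_h$ are unit vectors. The $e_\gamma$ lie in $H^2$ because $B(\gamma)=-1$; they are the vectors of Clark \cite{Cl}. As $1/g_0=(1-B)/(1+B)$, identity \eqref{herg} reads
\[
\frac{i\big(1-B(z)\overline{B(z')}\big)}{z-\overline{z'}}=\sum_\gamma e_\gamma(z)\overline{e_\gamma(z')}.
\]
Equivalently, for every $f\in H^2$,
\begin{equation}\label{clark}
\|f\|_2^2-\|B^*f\|_2^2=\sum_\gamma|(f,e_\gamma)|^2.
\end{equation}

Let $f_\gamma$ be the projection of $e_\gamma$ onto the frequencies $[0,1]$, and let $N_\gamma=\|f_\gamma\|_2^2$. We take $f=k_0$ in \eqref{clark}. The function $B^*k_0$ is the positive frequency part of $\overline Bk_0$, so $\E\|B^*k_0\|_2^2=\int_0^1(1-x)\,d\varrho_1$. Also $(e_\gamma,k_0)=f_\gamma(0)$, and $\E\sum|f_\gamma(0)|^2=\Sigma(N)$ by stationarity. Hence
\begin{equation}\label{m0}
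\Sigma(N)=1-E_1>0.8154.
\end{equation}

Next take $f=f_\gamma$ in \eqref{clark}. This shows that $\|B^*f_\gamma\|_2^2\leq N_\gamma-N_\gamma^2$, and in particular that $N_\gamma\leq1$. The function $e_\gamma-\sqrt{\omega_\gamma}(1+B)k_\gamma=e^{i(z-\gamma)}e_\gamma$ is orthogonal to $f_\gamma$. Therefore
\[
N_\gamma=\sqrt{\omega_\gamma}\,(k_\gamma,f_\gamma+B^*f_\gamma)\leq\sqrt{\omega_\gamma}\,\big(1+\sqrt{1-N_\gamma}\big),
\]
that is, $\sqrt{\omega_\gamma}\geq1-\sqrt{1-N_\gamma}$.

\emph{Conclusion.} Write $v=\sqrt{\omega_\gamma}$. We claim that
\begin{equation}\label{poly}
v\geq\tfrac{11}{24}N_\gamma+\tfrac35v^2-\tfrac1{16}v^4.
\end{equation}
If $v\leq1$ then $N_\gamma\leq2v-v^2$, and it suffices that $20-34v+15v^3\geq0$. The minimum is at $v^2=34/45$ and exceeds $0.29$. If $v=1+x$ with $x\geq0$, we use $N_\gamma\leq1$, and it suffices that $1+x(12-54x+60x^2)+15x^4\geq0$. This holds because the quadratic is at least $-0.15$, and is non-negative for $x\geq\frac12$.

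Summing \eqref{poly} and using \eqref{m1}, \eqref{m2} and \eqref{m0}, we obtain
\[
\Sigma(\sqrt\omega)\geq\tfrac{11}{24}\times0.8154+\tfrac35-\tfrac1{16}\times1.5151>0.879.\qedhere
\]
\end{proof}

\subsection{The upper bound for $q$}

Let $H=\sqrt{g_1/g_0}$, which has positive real part for $y>0$. We have $H^2=FF''/F'^2$. So on the real line $H$ is positive where $FF''>0$, and purely imaginary where $FF''<0$.

Let $U$ be bounded, continuous and superharmonic in the right half-plane. By Poisson's inequality and stationarity, $\E\,U(H(iy))$ is non-decreasing in $y$. So \eqref{to1} gives
\begin{equation}\label{super}
\E\,U(H(iy))\leq U(1)\qquad(y>0).
\end{equation}
Taking $U(v)=\min(\Re v,C)$ and letting $C\to\infty$, we get $\E\Re H(i)\leq1$. Near $\gamma$ we have $H(z)\sim2i\sqrt{\omega_\gamma}/(z-\gamma)$, so the Herglotz representation gives
\[
\Re H(i)\geq\frac1\pi\int_\R\frac{\Re H(h)}{1+h^2}\,dh+\sum_\gamma\frac{2\sqrt{\omega_\gamma}}{1+\gamma^2}.
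\]
Put $\alpha=\arccos(0.879)$. Taking means and using Proposition \ref{hell}, we find that
\begin{equation}\label{acmass}
\E\Re H(0)\leq1-\Sigma(\sqrt\omega)\leq1-\cos\alpha.
\end{equation}

Now let $x_0=\sin\alpha$, and take for $U$ the Green potential
\[
U(v)=\int_0^{x_0}\log\Big|\frac{x+v}{x-v}\Big|\sqrt{1-\frac{x^2}{x_0^2}}\,\frac{dx}x.
\]
It is continuous for $\Re v\geq0$, $v\neq0$, and vanishes on the imaginary axis. It lies between $0$ and $\pi^2/2$, and it tends to $\pi^2/2$ as $v\to0$ through positive values. The Hilbert transform of the semicircle gives, for $v>0$,
\[
U'(v)=-\frac\pi{x_0}\Big(1-\sqrt{\max(1-x_0^2/v^2,0)}\Big).
\]
Hence
\[
U(v)\geq\frac{\pi^2}2-\frac{\pi v}{x_0}\quad(v>0),\qquad U(1)=\pi\alpha-\frac{\pi(1-\cos\alpha)}{x_0}.
\]
Letting $y\to0$ in \eqref{super} and using \eqref{acmass}, we conclude that
\[
\frac{\pi^2}2q\leq U(1)+\frac\pi{x_0}\E\Re H(0)\leq\pi\alpha.
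\]
This is the second inequality in \eqref{goal}, and Theorem \ref{thm2} follows.

\end{document}
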